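\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\fr}{fr}

\title{Best-of-Both-Worlds Fairness for Bi-Valued Utilities\\ by Rounding One Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the randomized allocation of indivisible goods to agents with bi-valued additive utilities. Bu, Li, Liu, Lu, and Tao proved that one can sample in polynomial time from a lottery that is ex-ante envy-free, ex-post EFX, and ex-post fractionally Pareto optimal. We give a short proof of their theorem. It fixes each agent's expected numbers of large and small goods and then rounds a single network flow. The lottery is computed explicitly, and it is also Pareto optimal ex-ante. The same rounding gives a short proof of their companion theorem, which combines ex-ante proportionality with ex-post EFM for mixed divisible and indivisible goods.
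\end{abstract}

\section{Introduction}

A basic goal in fair division is \emph{envy-freeness (EF)}: nobody should prefer another agent's bundle to her own. Indivisible goods can make this impossible, and there are two standard responses. One is to tolerate a little envy, as in \emph{envy-freeness up to any good (EFX)}~\citep{CKM19} or the weaker \emph{envy-freeness up to one good (EF1)}. The other is to use a lottery and require envy-freeness only in expectation. The \emph{best-of-both-worlds (BoBW)} approach of \citet{AFSV24} asks for one lottery that does both.

For general additive utilities, these requirements conflict with efficiency. Already for two agents, there may be no lottery that is ex-ante EF, ex-post EF1, and ex-post \emph{fractionally Pareto optimal (fPO)}~\citep{AFSV24}. \citet{BLLLT24} showed that the conflict disappears when utilities are \emph{bi-valued}, that is, when every value is one of two numbers $a<b$. In that case EF1 can even be strengthened to EFX. This paper gives a simpler proof of their result.

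\subsection{Our Results}

In Section~\ref{sec:indivisible}, we prove Theorem~5.1 of \citet{BLLLT24}: for any number of agents with bi-valued utilities, ex-ante EF, ex-post EFX, and ex-post fPO can be achieved together in polynomial time. We cover all $0\le a<b$. The proof also gives two properties that are not claimed there. The lottery is ex-ante fPO, and a deterministic polynomial-time algorithm lists its whole support.

The original proof follows a multi-round matching algorithm that finds unmatchable groups, freezes agents, reserves goods, and revises earlier matchings along a random order and its reverse. It establishes EFX by induction on the rounds, ex-ante EF by comparing the runs on two different orders, and fPO by constructing prices iteratively for each outcome. Our proof has no rounds and no order on the agents. We choose the expectations first and round once, using only the integrality of network flows (Section~\ref{sec:rounding}). Ex-ante EF comes from the monotonicity of an explicit function, and EFX from the fact that rounding preserves inequalities up to one unit. A single weight vector certifies fPO for all outcomes.

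In Section~\ref{sec:mixed}, we use the same rounding to prove the other $n$-agent result of that paper, its Theorem~4.1 on mixed goods. This section is independent of Section~\ref{sec:indivisible}. We do not revisit the two-agent results.

\subsection{Related Work}

\paragraph{EFX for Bi-Valued Utilities}
\citet{ABFHV21} compute an EFX allocation with their \textsc{Match\&Freeze} algorithm. The idea of offsetting one large good by $\lfloor b/a\rfloor$ small goods comes from that algorithm, and \citet{BLLLT24} use it too. \citet{GM23} proposed a market algorithm for EFX and fPO. \citet{LZ26} showed that it may fail to terminate, and gave a corrected algorithm that also handles weighted agents. These algorithms have no ex-ante guarantee. Our certificate for fPO corresponds to the two price levels in the market algorithms.

\paragraph{BoBW Fairness}
Our starting point is the egalitarian fractional allocation for binary utilities, which goes back to \citet{BM04} in the matching setting. \citet{HPPS20} round it to obtain BoBW guarantees for binary utilities, and \citet{BEF21} obtain such guarantees by random priorities. Rounding that respects nested sums is due to \citet{BCKM13}.

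The construction closest to ours is that of \citet{BT24}. They truncate the egalitarian allocation at $m/n$ goods per agent and fill all bundles up to that size. This gives a truthful-in-expectation, Pareto optimal, and ex-post EF1 mechanism for bi-valued utilities. We borrow the idea of truncating and filling, and Section~\ref{sec:mixed} uses their level $m/n$. EFX, however, can force bundles of very different sizes. For EFX we therefore introduce a new filling rule, a truncation level that fits it, and a constraint that couples the rounding of large and small goods.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a set of $m\ge1$ indivisible goods. Divisible goods appear only in Section~\ref{sec:mixed}. We write $x^+=\max\{x,0\}$ and $\fr(x)=x-\lfloor x\rfloor$.

\paragraph{Allocations}
An \emph{integral allocation} is a partition $(A_1,\dots,A_n)$ of $M$. A \emph{fractional allocation} splits each good into non-negative shares that sum to one. A \emph{lottery} is a finitely supported distribution, and its \emph{outcomes} are the members of its support. To \emph{compute} a lottery is to list its outcomes and their probabilities.

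\paragraph{Utilities}
Utilities are additive and linear in shares, with $u_i(g)\in\{a,b\}$ for all $i\in N$ and $g\in M$, where $0\le a<b$. Good $g$ is \emph{large} for $i$ if $u_i(g)=b$, and \emph{small} for $i$ otherwise. For running times, $a$ and $b$ are rationals given in binary.

\paragraph{Solution Concepts}
An integral or fractional allocation is \emph{EF} if $u_i(A_i)\ge u_i(A_j)$ for all $i,j$. It is \emph{fPO} if no fractional allocation makes some agent better off and none worse off. An integral allocation is \emph{EFX} if $u_i(A_i)\ge u_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$, including goods of value zero. It is \emph{EF1} if this inequality holds for some $g\in A_j$ whenever $A_j\ne\emptyset$. A lottery over integral allocations has a property \emph{ex-post} if every outcome has it, and \emph{ex-ante} if its mean has it.

\paragraph{Roundings}
A random integer $Z$ is a \emph{rounding} of a real number $z$ if $\E Z=z$ and $Z\in\{\lfloor z\rfloor,\lceil z\rceil\}$ in every outcome. Whatever their joint distribution,
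\begin{equation}\label{eq:order}
\text{if $Z$ and $Z'$ are roundings of $z$ and $z'$ with $z\le z'$, then $Z\le Z'+1$.}
\end{equation}
We use the following textbook fact.

\begin{lemma}[Flow rounding]\label{lem:flow}
Given a rational circulation in a directed graph, one can compute in polynomial time a lottery over integral circulations in which the flow on each arc is a rounding of its given flow.
\end{lemma}

Indeed, the circulations lying between the floors and the ceilings of the given flows form an integral polytope~\citep[Chapter~19]{Sch86}. The given point can be written as a convex combination of its vertices in polynomial time~\citep[Theorem~6.5.11]{GLS88}.

\section{Rounding the Large Goods}\label{sec:rounding}

Split each good that is large for somebody among the agents for whom it is large, and leave the other goods aside. Let $X_{ig}$ be the share of agent $i$ in good $g$, and call $\lambda_i=\sum_g X_{ig}$ her \emph{load}. Fix a splitting $X$ that minimizes $\sum_i\lambda_i^2$. This is a convex quadratic program, so a rational optimum can be found in polynomial time~\citep{KTK80}. It satisfies
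\begin{equation}\label{eq:balance}
X_{jg}>0\ \text{ and }\ g\text{ is large for }i\quad\Longrightarrow\quad\lambda_j\le\lambda_i,
\end{equation}
since otherwise moving a little of $g$ from $j$ to $i$ would lower the objective.

Given a \emph{level} $T\ge0$, put $\ell_i=\min\{\lambda_i,T\}$. Agent $i$ is \emph{capped} if $\lambda_i>T$, and \emph{uncapped} otherwise. The next lemma gives agent $i$ about $\ell_i$ large goods, together with a claim to about $y_i$ further goods.

\begin{lemma}\label{lem:round}
Given rationals $T,y_1,\dots,y_n\ge0$, one can compute in polynomial time a lottery over disjoint sets $H_1,\dots,H_n\subseteq M$ and integers $e_1,\dots,e_n\ge0$ such that the goods in $H_i$ are large for $i$ and the following hold, where $h_i=|H_i|$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} The numbers $h_i$, $e_i$, $h_i+e_i$, and $\sum_i(h_i+e_i)$ are roundings of $\ell_i$, $y_i$, $\ell_i+y_i$, and $\sum_i(\ell_i+y_i)$, respectively.
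\item\label{R2} If $i$ is uncapped, then every good that is large for $i$ always lies in some $H_j$ with $\lambda_j\le\lambda_i$.
\item\label{R3} For each load $\lambda\le T$, in every outcome exactly a fraction $\fr(\lambda)$ of the agents with load $\lambda$ have $h_i=\lfloor\lambda\rfloor+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $X'$ from $X$ by scaling the shares of each capped agent $i$ by $T/\lambda_i$. Take a source, a sink, two nodes $i,i'$ for each agent, and a node for each good. Consider the flow
\[
\text{source}\xrightarrow{\ \ell_i+y_i\ }i\xrightarrow{\ \ell_i\ }i'\xrightarrow{\ X'_{ig}\ }g\xrightarrow{\ \sum_jX'_{jg}\ }\text{sink},
\qquad i\xrightarrow{\ y_i\ }\text{sink},
\]
and return its total value along an arc from the sink to the source. Apply Lemma~\ref{lem:flow}. Let $H_i$ be the set of goods that receive flow from $i'$, and let $e_i$ be the flow on the arc from $i$ to the sink. Each good carries at most one unit, so the sets are disjoint. Arcs with integer flow keep their flow, so $g\in H_i$ implies $X_{ig}>0$. Each number in~\ref{R1} is the flow on an arc, which proves~\ref{R1}.

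If $g$ is large for an uncapped agent $i$, then by~\eqref{eq:balance} everyone with a share of $g$ has load at most $\lambda_i\le T$. None of these shares is scaled, so $g$ carries exactly one unit and goes to one of these agents. This proves~\ref{R2}.

By~\eqref{eq:balance}, agents who share a good have equal loads. Hence the set $C$ of agents with load $\lambda\le T$ jointly holds $\lambda|C|$ whole goods in $X'$, and nothing else. The rounding keeps these goods within $C$, so $\sum_{i\in C}h_i=\lambda|C|$. This proves~\ref{R3}.
\end{proof}

We call the goods outside $\bigcup_iH_i$ the \emph{leftovers}. By~\ref{R2}, they are small for every uncapped agent.

\section{Indivisible Goods: Ex-Ante EF + Ex-Post EFX + fPO}\label{sec:indivisible}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
For indivisible goods and any number of agents with bi-valued utilities, one can compute in polynomial time a lottery that is ex-ante EF, ex-post EFX, and both ex-ante and ex-post fPO.
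\end{theorem}

The case $a=0$ is easier, and we treat it at the end. Until then, scale the utilities so that $a=1$, and write $b=K+\delta$ with $K=\lfloor b\rfloor\ge1$ and $0\le\delta<1$.

\subsection{Technical Overview and the Algorithm}

Count a large good as $K$ small goods. We cap the loads at a level $T$ and use leftovers to bring everyone's count up to at least $\tau=\lfloor T\rfloor$. Agent $i$ needs $(\tau-Kh_i)^+$ leftovers for this. The remaining leftovers are handed out as \emph{extras} $e_i\in\{0,1\}$.

Among agents who have been brought up to $\tau$, one more large good is an advantage of $\delta$, and an extra is an advantage of $1$. EFX tolerates either advantage, but not their sum. For example, let two agents both value one good at $2.5$ and five goods at $1$. Filling to $\tau=3$ gives bundles worth $3.5$ and $3$, and the last good must join the second bundle. This is why we round $h_i+e_i$ as well as $h_i$ and $e_i$.

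To choose the expectations, pour $T$ units of water into $K$ columns of unit width, one unit at a time in cyclic order. Write $T=\tau+\theta$ and $\tau=Kt+\rho$, with integers $t\ge0$ and $0\le\rho<K$. The heights of the columns are
\[
(z_1,\dots,z_K)=(\underbrace{t+1,\dots,t+1}_{\rho},\ t+\theta,\ \underbrace{t,\dots,t}_{K-\rho-1}).
\]
They sum to $T$ and vary continuously with $T$. An agent who expects $x$ large goods will expect as many leftovers as there is water above height $x$, namely
\[
f_T(x)=\sum_{r=1}^K(z_r-x)^+ .
\]
Of this amount, $f_\tau(x)$ is used for filling, and $y(x)=f_T(x)-f_\tau(x)$ is her probability of an extra.

\begin{lemma}\label{lem:f}
The following hold for $x\ge0$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} If $x\le T$, then $x+f_T(x)\le T$. In particular, $f_T(T)=0$.
\item\label{F2} The function $bx+f_T(x)$ is non-decreasing and at least $T$.
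\item\label{F3} The function $f_\tau$ is affine between consecutive integers, and $f_\tau(h)=(\tau-Kh)^+$ for integers $h\ge0$.
\item\label{F4} We have $0\le y(x)<1$. The function $x+y(x)$ is non-decreasing, and it is below $t+1$ whenever $y(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{F1}, either $f_T(x)=0$, or some column is higher than $x$ and so at least $x$ units of water lie below height $x$. For~\ref{F2}, note that $bx+f_T(x)=\delta x+\sum_r\max\{x,z_r\}$. For~\ref{F3}, all heights are $t$ or $t+1$ when $\theta=0$. For~\ref{F4}, we have $y(x)=(t+\theta-x)^+-(t-x)^+$. Thus $x+y(x)$ equals $x+\theta$ on $[0,t]$, equals $t+\theta$ on $[t,t+\theta]$, and equals $x$ afterwards.
\end{proof}

At level $T$, the expected number of goods handed out will be
\[
\Phi(T)=\sum_{i\in N}\bigl(\ell_i+f_T(\ell_i)\bigr),\qquad\text{where }\ell_i=\min\{\lambda_i,T\}.
\]
This function is continuous and $\Phi(0)=0$. Also $\Phi(Km)\ge m$, because all columns then have height $m$. Hence $\Phi(T)=m$ has a solution. It has a rational one, since $\Phi$ is piecewise linear with rational coefficients and breakpoints. Algorithm~\ref{alg:main} is the whole construction.

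\begin{algorithm}[ht]
\caption{A lottery for utilities in $\{1,b\}$}\label{alg:main}
\DontPrintSemicolon
Compute the splitting $X$ and a rational level $T$ with $\Phi(T)=m$.\;
Apply Lemma~\ref{lem:round} with this $T$ and $y_i=y(\ell_i)$.\;
In each outcome, let $A_i$ consist of $H_i$ and $s_i=(\tau-Kh_i)^++e_i$ arbitrary leftovers.\;
\end{algorithm}

We first check that the last line uses exactly the available leftovers.

\begin{lemma}\label{lem:count}
We have $\E s_i=f_T(\ell_i)$ and $\E(h_i+s_i)\le T$ for every agent $i$. Moreover, in every outcome,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_i(h_i+s_i)=m$, and $s_i=0$ for every capped agent $i$;
\item $s_i\ge\tau-Kh_i+e_i$, with equality if $s_i>0$;
\item $h_i+s_i\le\tau+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{R1} and~\ref{F3}, $\E s_i=f_\tau(\ell_i)+y(\ell_i)=f_T(\ell_i)$. Now~\ref{F1} gives $\E(h_i+s_i)\le T$, and it gives $s_i=0$ when $i$ is capped.

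(a) We have $\sum_i(h_i+s_i)=\sum_i(\tau-Kh_i)^++\sum_i(h_i+e_i)$. The first sum on the right is the same in every outcome: capped agents have $h_i\ge\tau$ and contribute zero, and~\ref{R3} fixes the multiset of the other $h_i$. By~\ref{R1}, the total therefore takes at most two consecutive integer values. Its mean is the integer $\Phi(T)=m$, so it always equals $m$.

(b) The inequality is immediate. For equality we need $Kh_i\le\tau$. This is clear if $s_i>0$ and $e_i=0$. If $e_i=1$, then $y_i>0$, so~\ref{F4} and~\ref{R1} give $h_i+e_i\le t+1$. Hence $Kh_i\le Kt\le\tau$.

(c) If $s_i=0$, use $h_i\le\lceil T\rceil$. Otherwise, (b) gives $h_i+s_i=\tau-(K-1)h_i+e_i\le\tau+1$.
\end{proof}

\subsection{Fairness}

\begin{lemma}\label{lem:fair}
The lottery of Algorithm~\ref{alg:main} is ex-ante EF and ex-post EFX.
\end{lemma}

\begin{proof}
We check both conditions for an agent $i$ towards an agent $j$. By Lemma~\ref{lem:count},
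\begin{equation}\label{eq:size}
\E|A_j|\le T\qquad\text{and}\qquad|A_j\setminus\{g\}|\le\tau\quad\text{for all }g\in A_j.
\end{equation}
If $i$ is capped, she receives $T$ large goods in expectation and at least $\tau$ in every outcome, so~\eqref{eq:size} gives both conditions. Suppose from now on that $i$ is uncapped. By~\ref{F2} and Lemma~\ref{lem:count},
\begin{equation}\label{eq:own}
\E u_i(A_i)=b\ell_i+f_T(\ell_i)\ge T\qquad\text{and}\qquad
u_i(A_i)=bh_i+s_i\ge\tau+\delta h_i+e_i\ge\tau.
\end{equation}
If $\lambda_j>\lambda_i$, then all goods in $A_j$ are small for $i$ by~\ref{R2}. Both conditions follow from~\eqref{eq:size} and~\eqref{eq:own}.

It remains to treat $\lambda_j\le\lambda_i$, in which case $\ell_j\le\ell_i$. Leftovers are small for $i$, so $u_i(A_j)\le bh_j+s_j$. By~\ref{F2},
\[
\E u_i(A_j)\le b\ell_j+f_T(\ell_j)\le b\ell_i+f_T(\ell_i)=\E u_i(A_i).
\]
For EFX, note that $\ell_j+y_j\le\ell_i+y_i$ by~\ref{F4}. Hence~\ref{R1} and~\eqref{eq:order} give
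\[
h_j\le h_i+1\qquad\text{and}\qquad h_j+e_j\le h_i+e_i+1 .
\]
If $s_j=0$, removing any good from $A_j$ leaves at most $h_i$ goods, which are worth at most $bh_i\le u_i(A_i)$ to~$i$. If $s_j>0$, then $u_i(A_j)\le\tau+\delta h_j+e_j$ by Lemma~\ref{lem:count}(b). Subtracting the bound in~\eqref{eq:own}, we get
\[
u_i(A_j)-u_i(A_i)\le\delta\bigl[(h_j+e_j)-(h_i+e_i)\bigr]+(1-\delta)(e_j-e_i)\le\delta+(1-\delta)=1 .
\]
Every good is worth at least $1$, so removing any good from $A_j$ ends the envy.
\end{proof}

\subsection{Efficiency}

\begin{lemma}\label{lem:fpo}
The lottery of Algorithm~\ref{alg:main} is ex-post and ex-ante fPO.
\end{lemma}

\begin{proof}
Put $w_i=1$ for uncapped agents and $w_i=1/b$ for capped agents. We claim that each good $g$ always goes to an agent who maximizes $w_iu_i(g)$. If $g$ is large for some uncapped agent, then by~\ref{R2} it goes to such an agent, who attains the maximum $b$. Otherwise $w_iu_i(g)\le1$ for all~$i$. The owner attains $1$, because capped agents receive only goods that are large for them.

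Thus every outcome maximizes $\sum_iw_iu_i$ over all fractional allocations, and so does the mean of the lottery. The weights are positive, so a Pareto improvement would increase this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a>0$, Lemmas~\ref{lem:count}--\ref{lem:fpo} give the required properties, and it remains to find $T$ in polynomial time. The columns have at most three distinct heights, so $\Phi$ can be evaluated in polynomial time. Bisection on the integers in $[0,Km]$ finds an integer $q$ with $\Phi(q)\le m\le\Phi(q+1)$. Inside $[q,q+1]$, the slope of $\Phi$ changes only where some $T-\lambda_i$ is an integer. We therefore find $T$ by solving a linear equation on each of at most $n+1$ intervals.

For $a=0$, apply Lemma~\ref{lem:round} with $T=m$ and all $y_i=0$. Nobody is capped, so the leftovers are worthless to everyone. Give them all to an agent with the smallest $h_i$. Every outcome maximizes $\sum_iu_i$, which gives fPO ex-post and ex-ante. If $\lambda_j>\lambda_i$, then $u_i(A_j)=0$ by~\ref{R2}. If $\lambda_j\le\lambda_i$, then $\E u_i(A_j)\le b\lambda_j\le b\lambda_i=\E u_i(A_i)$. In this case either $j$ received the leftovers and $h_j\le h_i$, or $|A_j|=h_j\le h_i+1$ by~\eqref{eq:order}. Either way, $u_i(A_j\setminus\{g\})\le bh_i=u_i(A_i)$ for all $g\in A_j$.
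\end{proof}

\section{Mixed Goods: Ex-Ante PROP + Ex-Post EFM}\label{sec:mixed}

Now add a set $D$ of homogeneous divisible goods, for which the agents have arbitrary non-negative additive utilities. An outcome partitions $M$ and splits each good in $D$. A lottery is \emph{ex-ante proportional (PROP)} if $\E u_i(A_i)\ge u_i(M\cup D)/n$ for every agent $i$.

\begin{definition}[EFM~\citep{BLLLL21}]
An allocation is \emph{envy-free for mixed goods (EFM)} if, whenever $u_i(A_j)>u_i(A_i)$, the bundle $A_j$ contains only indivisible goods and $u_i(A_j\setminus\{g\})\le u_i(A_i)$ for some $g\in A_j$.
\end{definition}

\begin{theorem}\label{thm:mixed}
For mixed goods and any number of agents whose utilities are bi-valued on $M$, one can compute in polynomial time a lottery that is ex-ante PROP and ex-post EFM.
\end{theorem}

\subsection{Preparations}

Like the original proof, we use the deterministic algorithm of \citet{BLLLL21} to add the divisible goods.

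\begin{lemma}[{\citealp[Algorithm~1]{BLLLL21}}]\label{lem:bei}
Given an EF1 allocation $(M_1,\dots,M_n)$ of $M$, one can compute in polynomial time an EFM allocation $(A_1,\dots,A_n)$ of $M\cup D$ whose indivisible parts are a permutation of $M_1,\dots,M_n$, and in which $u_i(A_i)\ge u_i(M_i)$ for all $i$.
\end{lemma}

The last two properties hold because that algorithm only adds divisible goods to bundles and rotates whole bundles along cycles of weak envy. For homogeneous goods, its cake-cutting oracle is equal division.

Apply Lemma~\ref{lem:round} with $T=m/n$ and $y_i=T-\ell_i$. By~\ref{R1}, $\sum_i(h_i+e_i)=m$. Adding $e_i$ leftovers to each $H_i$ therefore gives a partition $(M_1,\dots,M_n)$ of $M$, in which every $|M_i|$ is a rounding of~$T$. In every outcome, exactly a fraction $\fr(T)$ of the bundles have more than $\lfloor T\rfloor$ goods. Let $v_i(S)$ count the goods in $S$ that are large for $i$, so that $u_i(S)=a|S|+(b-a)v_i(S)$.

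\begin{lemma}\label{lem:profile}
Fix an agent $i$ and an outcome. Then $v_i(M_j)\le\lfloor\ell_i\rfloor+1$ for all $j$, with equality for at most a fraction $\fr(\ell_i)$ of the agents $j$.
\end{lemma}

\begin{proof}
If $i$ is capped, then $\ell_i=T$, and the claim follows from $v_i(M_j)\le|M_j|$. Otherwise,~\ref{R2} gives $v_i(M_j)=0$ when $\lambda_j>\ell_i$, and $v_i(M_j)\le h_j\le\lfloor\ell_i\rfloor+1$ when $\lambda_j\le\ell_i$. So equality requires $\lfloor\ell_i\rfloor<\lambda_j\le\ell_i$. By~\ref{R3}, among the agents with any one such load $\lambda$, it holds for at most a fraction $\fr(\lambda)\le\fr(\ell_i)$.
\end{proof}

\subsection{Fairness}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
In every outcome, $|M_j|\le|M_i|+1$, and $v_i(M_j)\le h_i+1\le v_i(M_i)+1$ by Lemma~\ref{lem:profile}. Removing agent $i$'s favorite good from a non-empty $M_j$ thus leaves no more goods, and no more large goods, than she has. So each partition is EF1. Completing each one by Lemma~\ref{lem:bei} gives an ex-post EFM lottery in polynomial time.

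Fix an agent $i$ and an outcome in which her final utility is smallest. Call this utility $x$, and let $pn$ be the number of bundles that she envies in this outcome. By EFM, these bundles are among $M_1,\dots,M_n$. By the count of bundle sizes and Lemma~\ref{lem:profile}, their total value to her is at most $nV$, where
\[
V=a\bigl(p\lfloor T\rfloor+\min\{p,\fr(T)\}\bigr)+(b-a)\bigl(p\lfloor\ell_i\rfloor+\min\{p,\fr(\ell_i)\}\bigr).
\]
Each other bundle is worth at most $x$ to her. Hence $u_i(M\cup D)/n\le V+(1-p)x$.

We show that her expected utility is at least $V+(1-p)x$. Between two outcomes, $|M_i|$ and $h_i$ cannot move in opposite directions, since the rounding $e_i=|M_i|-h_i$ would then change by two. So we can list the outcomes in an order in which both numbers are non-increasing. Let $\mathcal E$ be the initial part of this list with probability $p$, splitting one outcome if necessary. Since $|M_i|$ and $h_i$ are roundings of $T$ and $\ell_i$,
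\[
\E\bigl[\bigl(a|M_i|+(b-a)h_i\bigr)\mathbf 1_{\mathcal E}\bigr]=V .
\]
Her final utility is at least $u_i(M_i)\ge a|M_i|+(b-a)h_i$ on $\mathcal E$, and at least $x$ elsewhere. Therefore $\E u_i(A_i)\ge V+(1-p)x\ge u_i(M\cup D)/n$.
\end{proof}

\section{Conclusion}

Both $n$-agent theorems of \citet{BLLLT24} follow from one rounding lemma, applied with two choices of $T$ and $y_1,\dots,y_n$. Theorem~\ref{thm:main} does not extend to all additive utilities, even if efficiency is weakened to ex-post Pareto optimality~\citep{Aziz26}. Within the bi-valued domain, it would be interesting to know whether its guarantees can be combined with the truthfulness in expectation that \citet{BT24} obtain alongside EF1.

\end{document}
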